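\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bp}{\noindent\textbf{Proof }}
\newcommand{\ep}{\hspace{\stretch{1}}$\square$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Level Sets of Differentiable Maps with Surjective Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For all $1\le m<n$ we characterize the level sets of those maps
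$f:\RR^n\to\RR^m$ whose derivative exists and is surjective at every point.
This solves a problem of Elekes in every dimension and codimension. We also
prove that a map between closed manifolds of dimensions $n>m\ge2$ is a uniform
limit of maps with this property if and only if it is quasi-monotone. In
particular, every map $\SSS^n\to\SSS^m$ with $n>m\ge2$ is homotopic to an
everywhere differentiable map without critical points.
\end{abstract}

\insert\footins{\footnotesize{MSC codes: Primary 26B10; Secondary 26B05, 54C10, 57Q65}}
\insert\footins{\footnotesize{Key Words: Implicit Function Theorem, level set, submersion, open map}}

\section*{Introduction}

Call a map a \textsl{differentiable submersion} if its derivative exists and is
surjective at every point. The derivative need not be continuous. Between
spaces of equal dimension such a map is still a local homeomorphism, by a
theorem of S.~and M.~Radulescu \cite{RR} (see also \cite{SR}). When the
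dimension drops, the corresponding Implicit Function Theorem is false:
Z.~Buczolich \cite{Bu} found a differentiable submersion $\RR^2\to\RR$ with a
level set made of a line and two parabolas touching it at one point. Using the
theory of plane continua, M.~Elekes \cite{El} showed that the planar level sets
are locally arcs or finite stars, and he asked for their characterization. In
higher dimensions the Implicit Function Theorem survives if one fixed maximal
minor of the derivative never vanishes (see \cite{Li}), but we know of no
earlier description of the level sets under the rank condition alone.

We solve the problem for maps $\RR^n\to\RR^m$, for all $1\le m<n$
(Theorem~\ref{main}). The level sets are the closed sets that have a tangent
plane at every point and satisfy a degree condition, together with a condition
at infinity if $m=1$. Thus the finiteness found by Elekes is special to the
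plane: in $\RR^3$ a level set need not be locally connected. The answer also
differs from the smooth one, even for smooth sets. G.~Hector and
D.~Peralta-Salas \cite{HP} proved that no knot is a level set of a smooth
submersion $\RR^3\to\RR^2$, whereas every smooth knot is a level set of a
differentiable one.

The same method settles the global question. By Ehresmann's theorem a smooth
submersion between closed manifolds is a fibre bundle, so there is none from
$\SSS^4$ to $\SSS^3$, for example. We show that in dimensions $n>m\ge2$ the
differentiable submersions are dense among all open maps
(Theorem~\ref{approx}). The closest earlier results are those of J.~Walsh
\cite{W1,W2}, who constructed continuous open maps, and of O.~Saeki \cite{Sa}
and D.~Gay and R.~Kirby \cite{GK}, who constructed smooth maps to surfaces
without definite folds. Walsh's maps need not be differentiable, and the latter
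maps have critical points.

In Section~\ref{secdiff} we turn suitable piecewise linear maps into
differentiable submersions; Buczolich's example is the prototype. In
Section~\ref{secblocks} we construct such piecewise linear maps. The cutting
and pasting used there is modelled on the classical operation of moving a
branch point of a Riemann surface along twin paths. The last two sections
deduce the theorems.

\section*{Preliminaries}

Throughout, $1\le m<n$, $d=n-m$, and $M$ is a smooth $n$-manifold without
boundary. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the
maximum norm and $B(x,r)$ for an open ball. A \textsl{cube} is an open cube in
$\RR^m$ with edges parallel to the axes, and a \textsl{shell} is a set
$\{w\in\RR^m:a<\|w\|<b\}$ with $0<a<b$. In $\RR^m\times\RR^d$ we use
coordinates $(y,z)$, where $y=(y',y_m)$, and $e_1$ is the first basis vector of
$\RR^d$. \textsl{Arbitrarily close} means closer than any prescribed positive
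continuous function on the domain. By Brouwer's theorem every differentiable
submersion is an open map.

Manifolds carry the piecewise linear (PL) structure of a smooth triangulation
\cite{Mu}. Besides general position, we use the following facts on PL balls
\cite[Chapters 1 and 3]{RS}. A regular neighbourhood of a ball is a ball. Two
$n$-balls that meet in a common boundary $(n-1)$-ball have a ball as their
union. If $T\subset T'$ are $n$-balls and $T\cap\partial T'$ is an
$(n-1)$-ball, then $\cl(T'\setminus T)$ is a ball. A PL homeomorphism between
the boundaries of two balls extends to one between the balls.

A \textsl{ray} is a smooth, properly embedded half-line in $\RR^n$. If $E$ is a
neighbourhood of a ray, there is a smooth embedding $\RR^n\to\RR^n$ that is the
identity off a closed subset of $E$, maps $E$ into $E$, and misses a
neighbourhood of the ray. We say that it \textsl{pushes the ray to infinity}.
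This standard device is used similarly in \cite{HP}.

\section{The results}

\begin{definition}\label{flat}\upshape
A closed set $Z\subset\RR^n$ is a \textsl{cooriented set of codimension $m$} if
\begin{enumerate}[(i)]
\item for every $x\in Z$ there is a $d$-dimensional linear subspace $T_x$ such
that $\dist(z-x,T_x)=o(|z-x|)$ as $z\to x$, $z\in Z$;
\item there is a continuous map $u:\RR^n\setminus Z\to\SSS^{m-1}$ that has
degree $\pm1$ on the sphere $\{x+\xi:\xi\perp T_x,\ |\xi|=r\}$ for every
$x\in Z$ and all sufficiently small $r>0$.
\end{enumerate}
For $m=1$, degree $\pm1$ means that $u$ differs at the two points of the
sphere. No uniformity in $x$ is required.
\end{definition}

\begin{theorem}\label{main}
A set $Z\subset\RR^n$ is a level set of a differentiable submersion
$\RR^n\to\RR^m$ if and only if it is a cooriented set of codimension $m$ and,
in the case $m=1$, every component of $\RR^n\setminus Z$ contains a path
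tending to infinity.
\end{theorem}

\begin{definition}\upshape
A continuous map $g:M\to N$ is \textsl{quasi-monotone} if, for every connected
open set $W\subset N$, it maps each component of $g^{-1}(W)$ onto $W$.
\end{definition}

Every open map between closed manifolds is quasi-monotone, since the image of
such a component is both open and closed in $W$.

\begin{theorem}\label{approx}
Let $M$ and $N$ be closed connected smooth manifolds of dimensions $n>m\ge2$. A
continuous map $M\to N$ is a uniform limit of differentiable submersions if and
only if it is quasi-monotone.
\end{theorem}

Walsh \cite{W1} proved that a map from a compact connected PL manifold of
dimension at least three to a compact connected ANR is homotopic to an open
surjection exactly when the image of the fundamental group has finite index.
Since close maps are homotopic, we obtain the following.

\begin{corollary}
With $M,N$ as above, a map $g:M\to N$ is homotopic to a differentiable
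submersion if and only if $g_*\pi_1(M)$ has finite index in $\pi_1(N)$. In
particular, every map $M\to\SSS^m$ is homotopic to a differentiable submersion.
\end{corollary}

\section{Piecewise linear maps can be made differentiable}\label{secdiff}

A map $g:M\to\RR^m$ is \textsl{generic} with respect to a triangulation $K$ if
on each simplex it is affine and of maximal rank, that is, injective or of
rank $m$.

\begin{lemma}\label{rectify}
Let $g$ be generic with respect to $K$, and suppose that no barycentre of a
simplex is an isolated point of its level set. Then there are differentiable
submersions arbitrarily close to $g$. If the hypothesis fails only at some
vertices, the conclusion holds on the complement of these vertices.
\end{lemma}

\bp
Let $\alpha$ be an open simplex of dimension $k<n$. The level set through its
barycentre contains a segment that starts there and runs in an open simplex
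$\beta$ with $\alpha\subset\cl\beta$. As $g$ is not injective on $\beta$, it
has rank $m$ there. Let $\sigma\supset\beta$ be an $n$-simplex. Push an inner
point of the segment slightly into $\inte\sigma$, and restore the value of $g$
by a small move parallel to $\beta$. This gives a direction, pointing from
$\alpha$ into $\inte\sigma$, along which $g|_\sigma$ is constant.

Hence there are affine coordinates
$(a,b,t)\in\RR^k\times\RR^{n-k-1}\times\RR$ on $\sigma$ and a constant $c>0$
with the following properties: $\alpha\subset\{b=0,t=0\}$; near each point of
$\alpha$ the simplex $\sigma$ contains $\{t\ge c|b|\}$; and $g=L(a,b)$ on
$\sigma$, with $L$ affine and surjective. These coordinates extend to a smooth
chart around $\sigma$, in which $g$ is locally Lipschitz.

Write $\xi=(b,t)$ and $r=|\xi|$. For small $r$ put
\[
\psi(b,t)=r^2t+(c+1)\sqrt{|b|^2+t^8}.
\]
Then $\partial_t\psi\ge r^2-4(c+1)|t|^3>0$ for small $r>0$. Extend the germ of
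$\psi$ so that off the origin it is smooth with $\partial_t\psi>0$, and
$\psi=t$ outside a bounded set. (First extend in $t$, then take a convex
combination with $t$ whose weights depend on $b$.) The map
$h_0(b,t)=(b,\psi(b,t))$ is a homeomorphism that fixes $0$ and is a
diffeomorphism elsewhere. Near $0$ we have
\begin{equation}\label{dich}
\psi\ge c|b|\ \text{ if }|b|\ge r^3,\qquad
|h_0(\xi)|=O(r^3)\ \text{ if }|b|<r^3.
\end{equation}
For a smooth positive function $\e$ on $\alpha$, tending to $0$ at the
boundary, let
\[
h(a,\xi)=\bigl(a,\e(a)h_0(\xi/\e(a))\bigr).
\]
Near a point of $\alpha$, the first case of (\ref{dich}) gives
$g\circ h=L(a,b)$, and the second gives $g\circ h=L(a,b)+O(|\xi|^3)$. So
$g\circ h$ has a surjective derivative at every point of $\alpha$.

Do this for all open $k$-simplices, with the functions $\e$ so small that the
modifications are disjoint and avoid the other simplices of the $k$-skeleton
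$K^k$. We get a homeomorphism $H_k$ of $M$ that fixes $K^k$, is a
diffeomorphism of $M\setminus K^k$, and is arbitrarily close to the identity on
$M\setminus K^{k-1}$.

Let $F_{-1}$ be the identity and $F_k=H_k\circ F_{k-1}$. By induction, $F_k$
maps the complement of $A_k=F_k^{-1}(K^k)=F_{k-1}^{-1}(K^k)$ diffeomorphically
onto $M\setminus K^k$. By the chain rule $g\circ F_k$ has a surjective
derivative on $A_k\setminus A_{k-1}$. Choose $H_k$ so that
\[
|g\circ F_k-g\circ F_{k-1}|\le\dist(\cdot,A_{k-1})^2.
\]
Then the derivatives already obtained on $A_{k-1}$ are preserved. Since $g$ is
a smooth submersion off $K^{n-1}$, the map $g\circ F_{n-1}$ is as required.
Exceptional vertices are simply skipped at the first step.
\ep

Call $x$ a \textsl{regular} point of $g$ if, for some map $h$ into $\RR^d$, the
pair $(g,h)$ is a topological chart around $x$. Call $x$ \textsl{good} if it is
a limit of regular points $x'\ne x$ with $g(x')=g(x)$. Regular points are good,
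as $d\ge1$.

\begin{corollary}\label{good}
If $g:M\to\RR^m$ is PL and all its points are good, then there are
differentiable submersions arbitrarily close to $g$.
\end{corollary}

\bp
Triangulate $M$ so that $g$ is affine on the simplices. Let $x$ be the
barycentre of a simplex. The open star of this simplex contains an $m$-disc
that misses $x$ and is mapped homeomorphically onto a ball centred at $g(x)$.
Move the values at the vertices into general position. If the moves are small,
then by Brouwer's theorem each of these discs still meets the level set of its
barycentre $x$. The segment from $x$ to such a point lies in the level set, so
Lemma~\ref{rectify} applies.
\ep

\section{Isolated points of the level sets can be removed}\label{secblocks}

In this section $m\ge2$, and hence $n\ge3$.

\begin{definition}\upshape
Let $g:M\to\RR^m$ be continuous. A pair $(V,B)$ is a \textsl{block} if
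$V\subset M$ is a connected open set with compact closure, $B$ is a cube or a
shell, and
\[
g(V)\subset B,\qquad \partial B\subset g(\cl V).
\]
If $B$ is a shell, we also require a \textsl{core}: a smooth $(m-1)$-sphere in
$V$, with trivial normal bundle, on which $g/|g|$ has degree $\pm1$. If $B$ is
a cube, any point of $V$ may serve as the core.
\end{definition}

\begin{statement}\label{blocks}
Let $(V_j,B_j)$ be blocks with pairwise disjoint cores, such that the $V_j$
form a locally finite cover of $M$. Let $V_j^*$ be the union of those $V_i$
that meet $V_j$. Then there is a differentiable submersion $M\to\RR^m$ whose
graph lies in $\mathcal N=\bigcup_jV_j^*\times B_j$.
\end{statement}

The plan is as follows. In each block we make the map a projection on a
product region, with a saddle on the boundary of this region. Every simplex
that may contain points that are not good is then reached by a thin tongue
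starting at a saddle. The tongue has a twin in the product region on which the
map takes the same values. Cutting out both and gluing their boundaries does
not change the manifold, and it makes the simplex good.

\medskip
We first construct the product regions. Choose the PL structure so that the
cores are PL and have product neighbourhoods.

Let $w\in\partial B_i$. Then $w=g(p)$ for some $p\in\cl V_i$, and $p\in V_j$
for some $j\ne i$. Take a cube $\beta\subset B_j$ centred at $w$, so small that
$\beta\cap B_i$ and $\beta\cap\partial B_i$ are cones with vertex $w$. Take an
arc in $V_i\cap V_j$ that is mapped into $\beta$. For each $i$ select finitely
many such cubes covering $\partial B_i$, and call their arcs \textsl{bridges}
from $i$ to the corresponding $j$. We may assume that the bridges are PL,
pairwise disjoint and disjoint from the cores.

Inside $V_i$, join the core by arcs to the initial points of the bridges from
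$i$ and to the terminal points of the bridges to $i$. By general position we
obtain disjoint compact connected polyhedra $Y_i\subset V_i$, of codimension at
least two, that meet the bridges only at these points. The sets
$V_j\setminus\bigcup_{k\ne j}Y_k$ are connected and cover $M$. Shrink them to a
cover by connected open sets $W_j\supset Y_j$ whose closures they contain.
Choose regular neighbourhoods $N_j\subset W_j$ of $Y_j$ with
$N_k\cap W_j=\emptyset$ for $k\ne j$. After shortening, a bridge from $i$ to
$j$ meets $\bigcup N_k$ only at its ends, which lie on $\partial N_i$ and
$\partial N_j$.

Put $I=[-1,4]\times[-4,4]^{d-1}$. Embed the box $\Pi_i=\cl B_i\times I$ in
$\inte N_i$ as a regular neighbourhood of the core, and call
$\partial B_i\times I$ its \textsl{rim}. For each bridge from $i$, with cube
$\beta$ centred at $w$ and initial point $p$, draw an arc from $\{w\}\times I$
to $p$ through $\inte N_i\setminus\Pi_i$. These arcs are to be disjoint. Define
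$g_0$ to be $g$ outside $\bigcup\inte N_i$, the projection $(y,z)\mapsto y$ on
each box, and a parametrization of the segment $[w,g(p)]$ on each new arc.

We can arrange that $g_0$ extends to a continuous map $N_i\to\cl B_i$. This is
clear for a cube. For a shell, embed the box so that $g$ and the projection
have the same degree. They are then homotopic on $\Pi_i$ by Hopf's theorem. The
obstruction to continuing this homotopy over an arc, keeping $p$ fixed, lies in
$\pi_1(B_i)$. It vanishes if $m\ge3$, and if $m=2$ we remove it by winding the
arc along the box a suitable number of times. Homotopy extension now gives
$g_0$. Pushing its values slightly inwards where they were not prescribed, we
may assume that the only points of $N_i$ mapped to $\partial B_i$ are those of
the rim.

To create a saddle in $\Pi_j$, use affine coordinates on $\RR^m$ in which
$[-3,3]^m\subset B_j$. Put
\[
C=\{(y,z)\in\Pi_j:\|y'\|\le1,\ -2\le y_m\le-\|z\|\},
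\]
\[
\Sigma_j=\cl(\Pi_j\setminus C),\qquad
\Sigma_j'=\{(y,z)\in C:\|y\|\le1/2\}.
\]
The convex set $C$ meets $\partial\Pi_j$ in one of its facets. So $\Sigma_j$ is
a PL manifold and $N_j\setminus\Sigma_j$ is connected. Change $g_0$ in
$\inte C$, keeping its values in $[-3,3]^m$, so that
\[
g_0(y,z)=(y',-2\|z\|-y_m)\quad\text{on }\Sigma_j'.
\]
Then $(g_0,z)$ embeds both $\Sigma_j$ and $\Sigma_j'$, and near the origin both
images are $\{y_m\ge-\|z\|\}$.

Let $M_0=M\setminus\bigcup\inte\Sigma_j$. Let $U_j$ be the component of
$M_0\cap V_j^*\cap g_0^{-1}(B_j)$ that contains $N_j\setminus\Sigma_j$.

\begin{lemma}
The sets $U_j$ cover $M_0$.
\end{lemma}

\bp
As $W_j$ is connected and meets no $N_k$ with $k\ne j$, the set $U_j$ contains
$W_j\cap M_0$ apart from the rim of $\Pi_j$. So only the rims remain. For a
bridge from $i$ to $j$ with cube $\beta$, consider the union of
$(\beta\cap\partial B_i)\times I$, the attached arc and the bridge. It is a
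connected subset of $V_i\cap M_0$ that reaches $N_j$, and $g_0$ maps it into
$\beta\subset B_j$. Hence it lies in $U_j$.
\ep

In particular the graph of $g_0$ lies in the open set $\mathcal N$. Shrink the
$U_j$ to a cover of $M_0$ by connected, relatively open sets $U_j'$, with
compact closure in $U_j$ and containing the origin of $\Pi_j$. Take a
triangulation $K$ in which $\Sigma_j,\Sigma_j'$ are subcomplexes, with $g_0$
and $z$ affine on their simplices. Take it so fine that every $n$-simplex of
$M_0$ lies in some $U_j'$, and that some $(m-1)$-simplex $\rho_j$ lies in
$U_j'\cap\{y_m=0,\ z=0,\ \|y'\|<1/2\}$.

Let $g_1$ be affine on the simplices, with values at the vertices close to
those of $g_0$ and such that any $m+1$ of them are affinely independent. Write
$G=(g_1,z)$ on $\Sigma_j\cup\Sigma_j'$. If $K$ is fine enough and the moves are
small enough, then the graph of $g_1$ lies in $\mathcal N$, the set
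$g_1(\cl U_j')$ stays in a fixed compact subset of $B_j$, and the following
hold.
\begin{enumerate}[(a)]
\item $G$ embeds $\Sigma_j$ and $\Sigma_j'$. In suitable affine coordinates,
$g_1(\rho_j)\subset\{y_m=0\}$, and near each inner point of $\rho_j$ both
images are $\{y_m\ge-\nu(z)\}$. Here $\nu$ is PL, positively homogeneous, and
positive for $z\ne0$. The graph of $-\nu$ corresponds to the common boundary.
\item $\inte G(\Sigma_j)$ contains $(y,te_1)$ if $y\in g_1(\rho_j)$ and
$0<t\le7/2$, and also if $y\in g_1(\cl U_j')$ and $5/2\le t\le7/2$.
\end{enumerate}
Indeed, on $\Sigma_j\cup\Sigma_j'$ we can make $g_1-g_0$ and its Lipschitz
constant as small as we wish. So $G$ embeds both sets, and $G|_{\Sigma_j}$
extends to a homeomorphism of $\RR^n$ that preserves $z$ and is close to the
identity in the same sense. This gives (b), because the slice of $\Sigma_j$ at
$z=te_1$ contains the ball of radius $\min(t,1)/2$ about each point of
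$\rho_j$, and contains $B_j$ if $t>2$. The local description in (a) holds for
$g_0$ and is an open condition on the values at the vertices of the star of
$\rho_j$.

Let $\cT$ be the set of $(m-1)$-simplices of $M_0$ other than the $\rho_j$. The
next lemma provides the tongues and their twins.

\begin{lemma}\label{tongue}
To every $\tau\in\cT$ one can assign an index $j$, each index being used
finitely often, a PL $n$-ball $T$ whose boundary is divided into two
$(n-1)$-balls $T_0$ and $T_1$, and PL embeddings
\[
J_1:T\to M_0\cap V_j^*,\qquad J_2:T\to G(\Sigma_j)\cap(B_j\times\RR^d)
\]
with the following properties.
\begin{enumerate}[(i)]
\item The $\RR^m$-component of $J_2$ is $g_1\circ J_1$. Moreover,
$J_1(T_0)\subset\partial\Sigma_j$ and $J_2=G\circ J_1$ on $T_0$.
\item $\tau\subset J_1(T_1\setminus T_0)$. The sets $J_1(T)\setminus\tau$ are
pairwise disjoint, miss all simplices of $\cT$, and meet $\partial M_0$ exactly
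in $J_1(T_0)$.
\item The sets $J_2(T)$ with the same $j$ are pairwise disjoint and meet
$\partial G(\Sigma_j)$ exactly in $J_2(T_0)$.
\item Every $(y,z)\in J_2(T_1)$ is a limit of points
$(y,z')\in\inte G(\Sigma_j)\setminus J_2(T)$.
\end{enumerate}
\end{lemma}

\bp
Choose an $n$-simplex $\sigma$ and an index $j$ with
$\tau\subset\sigma\subset U_j'$. Let $O_\tau$ consist of the points of
$\inte\sigma$ whose barycentric coordinates at the vertices of $\tau$ exceed
all their other barycentric coordinates. These open convex sets are pairwise
disjoint, and $\tau\subset\cl O_\tau$.

Join an inner point of $\rho_j$ to the barycentre of $\tau$ by a polygonal arc
$\gamma:[0,1]\to U_j'$, whose inner points lie in $\inte M_0$. Call
$c=g_1\circ\gamma$ its \textsl{shadow}. Let the arc start in $\Sigma_j'$ with
$G(\gamma(t))=(y_0',t,0)$ for small $t$, and continue within the open star of
$\rho_j$ to an open $n$-simplex of $\Sigma_j'$. From there on let it avoid
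$K^{n-2}$, except at its end, and cross the $(n-1)$-simplices transversally.
Let its last segment run in $O_\tau$. Since $m\ge2$ and $n\ge3$, general
position gives the following in addition.
\begin{itemize}
\item The arcs are pairwise disjoint.
\item Each shadow is locally injective, and its last segment is transversal to
$g_1(\tau)$.
\item Among the simplices with the same $j$, the initial point of a shadow lies
on no $g_1(\tau')$, on no other shadow, and on no later part of its own shadow.
\end{itemize}

We now thicken the shadow. Use coordinates
$(v,t,z)\in\RR^{m-1}\times\RR\times\RR^d$. Two consecutive segments of $c$ are
separated by a hyperplane through their common vertex. Thin prisms around the
segments, cut off along these hyperplanes, fit together. They give a PL local
homeomorphism $\varphi$, from a neighbourhood of $\{0\}\times[0,1]$ to $\RR^m$,
with $\varphi(0,t)=c(t)$. We can take $\varphi(v,t)=(y_0'+v,t)$ for $t$ near
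$0$. For $t$ near $1$ we take $\varphi$ affine, defined for all $v$, and
mapping $D\times\{1\}$ onto $g_1(\tau)$, where $D$ is a simplex with barycentre
$0$. Let $X$ be the union of the axis $\{0\}\times[0,1]\times\{0\}$ and
$D\times\{1\}\times\{0\}$.

Next we continue the function $z$ from $\Sigma_j'$ along $\gamma$, to a PL map
$h$ such that $(g_1,h)$ is a local homeomorphism. Suppose that $(g_1,h)$ is
affine and invertible on one $n$-simplex, and that $\gamma$ leaves it through a
face. As $g_1$ has rank $m$ on that face, the hyperplane containing its image
is not parallel to $\{0\}\times\RR^d$. So we can choose the value of $h$ at the
remaining vertex of the next simplex so that this simplex is mapped to the
other side of the hyperplane. This continues $h$ near $\gamma$. Inverting along
$\gamma$, put
\[
J_1(v,t,z)=(g_1,h)^{-1}\bigl(\varphi(v,t),z+s(v,t)\bigr).
\]
Here $s$ is PL, with $s(0,t)=h(\gamma(t))$ and $s=0$ for $t$ near $0$. For $t$
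near $1$ it is affine and chosen so that $D\times\{1\}\times\{0\}$ is mapped
onto $\tau$; this is possible because $g_1$ is injective on the convex hull of
$\tau$ and the last segment. For $t$ near $1$ we extend $J_1$ affinely, as long
as its values lie in $\sigma$.

The twin is
\[
J_2(v,t,z)=\bigl(\varphi(v,t),z+\chi(t)e_1\bigr).
\]
The PL function $\chi$ vanishes for $t\le t_0$ and is strictly increasing
afterwards, where $0<t_0<t_1$ are small. We require the intervals
$\chi([t_1,1])$ to lie in $(5/2,7/2)$ and to be disjoint for different $\tau$
with the same $j$. If $t_1$ is small, then (a), (b) and the choice of the
shadows show that $J_2$ is injective on $X$, that the sets $J_2(X)$ with the
same $j$ are disjoint, and that $J_2(X\setminus\{0\})\subset\inte G(\Sigma_j)$.

Let $\mu$ be the Minkowski functional of $D$. For $t^*<1$ and $\eta>0$ put
\[
\lambda(t)=\max\Bigl(0,\frac{t-t^*}{1-t^*}\Bigr),\qquad
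w(v,t)=(1-\lambda(t))\eta-\max\bigl(0,\mu(v)-\lambda(t)\bigr),
\]
\[
T=\{(v,t,z):-\nu(z)\le t\le1,\ \|z\|\le w(v,t)\},\qquad
T_0=T\cap\{t=-\nu(z)\}.
\]
For $t\le t^*$ this is a prism with cross-section $\mu(v)+\|z\|\le\eta$, cut
off by a graph. For $t\ge t^*$ it is the convex hull of this cross-section and
$D\times\{1\}\times\{0\}$. Thus $T$ is a ball, and $\|z\|=w(v,t)$ on
$T_1=\cl(\partial T\setminus T_0)$.

Choose $t^*$ close to $1$ and then $\eta$ small. Then $T$ is close to $X$, and
by convexity $J_1$ maps $T\cap\{t^*\le t<1\}$ into $O_\tau$. Both maps are
locally injective and are injective on $X$, so they embed $T$; in fact $J_2$
embeds a neighbourhood of $T$. Now (i) and (iii) hold, by (a) and the
construction. For (ii), note that each arc $\gamma$ misses all other arcs and
all other simplices of $\cT$, and that the $O_\tau$ are disjoint.

Finally, starting from a point of $T_1$, move $z$ radially outwards (in any
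direction if $z=0$). We leave $T$ at once, $t>-\nu(z)$ holds, and $\varphi$ is
unchanged. This proves (iv).
\ep

\noindent\textbf{Proof of Statement~\ref{blocks} }
For each $\tau$ take a thin regular neighbourhood $T'$ of $J_2(T)$ in
$G(\Sigma_j)$. We may assume that those with the same $j$ are disjoint, that
$T'\subset B_j\times\RR^d$, and that $G^{-1}(T')\subset\Sigma_j$ misses the
other tongues and all simplices of $\cT$. Put
\[
Q=J_1(T)\cup G^{-1}(T'),\qquad A=\cl\bigl(T'\setminus J_2(T)\bigr).
\]
By Lemma~\ref{tongue} and the facts in the Preliminaries, $Q$ and $A$ are
balls. Different balls $Q$ meet only in simplices of $\cT$, on their
boundaries.

Define a PL homeomorphism $\theta:\partial Q\to\partial A$ as
$J_2\circ J_1^{-1}$ on $J_1(T_1)$ and as $G$ on the rest. Extend it to a PL
homeomorphism $Q\to A$. On $\partial Q$ the $\RR^m$-component of $\theta$ is
$g_1$. So we can define a PL map $g_2$ as this component on every $Q$, and as
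$g_1$ elsewhere. Its graph lies in $\mathcal N$. By Corollary~\ref{good} it
remains to show that all points are good for $g_2$.

The points of $\inte Q$ are regular, with chart $\theta$. So are those of
$\inte\Sigma_j$, where $\theta$ and $G$ fit together to a chart. If
$x\in J_1(T_1)$, then the points given by (iv) for $\theta(x)$ eventually lie
in $\inte A$. Their preimages under $\theta$ show that $x$ is good.

The remaining points $x$ lie in $M_0$ and in no tongue, so $g_2=g_1$ near $x$
in $M_0$. Every simplex of $M_0$ of dimension at most $m-1$, other than the
$\rho_j$, is a face of a member of $\cT$. Hence $x$ is an inner point either of
some $\rho_j$ or of a simplex of dimension at least $m$. In the first case,
changing $z$ leads along the level set into $\inte\Sigma_j'$, by (a). In the
second case $g_1$ has rank $m$ on that simplex, so the level set of $x$ enters
the interior of any $n$-simplex of $M_0$ containing it. In both cases we reach
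regular points, so $x$ is good.
\ep

\section{Quasi-monotone maps are limits of differentiable submersions}

We prove Theorem~\ref{approx} one chart of $N$ at a time. Fix Riemannian
metrics on $M$ and $N$.

\begin{lemma}\label{chart}
Let $g:M\to N$ be quasi-monotone, let $O\subset N$ be an open set diffeomorphic
to $\RR^m$, and let $\e>0$. Then there is a quasi-monotone map $f$, within $\e$
of $g$, with the following properties. It is a differentiable submersion on
$f^{-1}(O)=g^{-1}(O)$. Elsewhere it equals $g$, and has the same derivative
wherever $g$ is differentiable.
\end{lemma}

\bp
Identify $O$ with $\RR^m$ and cover it by a locally finite family of cubes. For
a cube $B$, each component $V$ of $g^{-1}(B)$ is mapped onto $B$. The
components are disjoint, open, and all meet the compact preimage of the centre
of $B$, so there are finitely many. Also $g(\cl V)=\cl B$. Thus the pairs
$(V,B)$ are blocks forming a locally finite cover of $g^{-1}(O)$.

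Write $r(y)=\dist(y,N\setminus O)$. If the cubes are small enough,
Statement~\ref{blocks} gives a differentiable submersion $f:g^{-1}(O)\to O$
with
\begin{equation}\label{close}
\dist(f(x),g(x))\le\min\bigl(\e,\ r(g(x))/2,\ r(g(x))^2\bigr).
\end{equation}
Put $f=g$ elsewhere. If $g(x)\notin O$ and $g$ is differentiable at $x$, then
$r(g(x'))=O(\dist(x',x))$. So (\ref{close}) shows that $f$ has the same
derivative at $x$.

Let $W\subset N$ be connected and open, and let $V$ be a component of
$f^{-1}(W)$. As $f(V)$ is closed in $W$, it suffices to show that it is open.
Since $f$ is open on $f^{-1}(O)$, the set $f(V)\cap O$ is a union of components
of $W\cap O$. Now let $x\in V$ and $y=f(x)\notin O$. Choose $s>0$ with
$B(y,3s)\subset W$, and let $V'$ be the component of $g^{-1}(B(y,s))$
containing $x$. By (\ref{close}), $V'\subset V$. Every $y'\in B(y,s)$ equals
$g(x')$ for some $x'\in V'$. If $y'\notin O$, then $y'=f(x')$. Otherwise $y'$
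and $f(x')$ lie in the connected set $B(y',r(y'))\subset W\cap O$. In both
cases $y'\in f(V)$.
\ep

\noindent\textbf{Proof of Theorem~\ref{approx} }
If $g$ is quasi-monotone, cover $N$ by finitely many charts and apply
Lemma~\ref{chart} to them in turn. After each step the map has a surjective
derivative at every point whose image lies in one of the charts treated so far.

Conversely, let $g$ be a uniform limit of differentiable submersions $f_k$.
These are open, hence quasi-monotone. Let $W$ be connected and open, let
$x\in g^{-1}(W)$ and $y\in W$. Choose a connected open set $W'$ containing
$g(x)$ and $y$, with $\cl W'\subset W$. For large $k$, the component of
$f_k^{-1}(W')$ containing $x$ has a point $x_k$ with $f_k(x_k)=y$, and lies in
the component $V$ of $g^{-1}(W)$ containing $x$. Any limit point of $(x_k)$ is
mapped by $g$ to $y$, and therefore belongs to $V$.
\ep

\section{The proof of Theorem~\ref{main}}

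\begin{statement}
The conditions of Theorem~\ref{main} are necessary.
\end{statement}

\bp
Let $Z=\{f=0\}$. Definition~\ref{flat} holds with $T_x=\ker f'(x)$ and
$u=f/|f|$. Let $m=1$, and let $P_0$ be a component of, say, $\{f>0\}$. Suppose
that $P_k$ is a component of some set $\{f>c\}$. If it meets $\cl B(0,k+1)$,
then $f$ attains a maximum $c'>c$ on $P_k\cap\cl B(0,k+1)$. As $f$ has no local
maximum, $P_k$ contains a component $P_{k+1}$ of $\{f>c'\}$, and this misses
the ball. Otherwise put $P_{k+1}=P_k$. The nested connected open sets $P_k$
yield a path in $P_0$ tending to infinity.
\ep

From now on $Z$ satisfies the conditions of the theorem. We may assume that it
is non-empty, since $(e^{x_1},x_2,\dots,x_m)$ has no zero. Put
$U=\RR^n\setminus Z$ and $\delta(y)=\dist(y,Z)$, and let $\pi_x$ be the
orthogonal projection onto $T_x^\perp$. We say that something holds \textsl{in
the cones at} $x\in Z$ if, for every $c>0$, it holds as $y\to x$, $y\ne x$,
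subject to $\delta(y)\ge c|y-x|$.

\begin{lemma}\label{nearest}
Let $x\in Z$, and let $z(y)$ be a point of $Z$ nearest to $y$. As $y\to x$,
\[
y-z(y)=\pi_x(y-x)+o(|y-x|),\qquad \delta(y)=|\pi_x(y-x)|+o(|y-x|).
\]
\end{lemma}

\bp
Fix $\e>0$, let $r$ be small, and let $\zeta\in T_x$ with $|\zeta|\le r$. By
(i) of Definition~\ref{flat}, the sphere of radius $\e r$ in
$x+\zeta+T_x^\perp$, centred at $x+\zeta$, can be translated within $U$ to the
one centred at $x$. By (ii), the disc it bounds meets $Z$. Thus the sets
$(Z-x)/r$ converge locally, in the Hausdorff sense, to the whole plane $T_x$.
Nearest points in $T_x$ are unique, so the lemma follows by compactness.
\ep

We treat $m=1$ first. The ordering of vertices below is a variant of the
$st$-numbering of graphs \cite{LEC}.

\begin{statement}
If $m=1$, then $Z$ is the zero set of a differentiable submersion.
\end{statement}

\bp
By Lemma~\ref{nearest}, the function $u\delta$, extended by $0$, has a non-zero
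derivative at every point of $Z$. So it suffices to find a positive
differentiable submersion $f$ on $U$ such that
\begin{equation}\label{asymp}
f(y)=\delta(y)+o(|y-x|)\quad\text{as }y\to x,\quad\text{for every }x\in Z.
\end{equation}
Then $uf$, extended by $0$, is as required.

Put $\lambda(y)=\min(\delta(y),1/(1+|y|))$. Triangulate $U$ linearly, so that
$\diam\sigma\le\lambda(y)^2$ whenever $y$ lies in a simplex $\sigma$. In the
$l$-th component $P$ of $U$ choose a ray outside $B(0,l)$, starting at a vertex
$p$. The edge graph of $P$ is infinite and locally finite, and it stays
connected when one vertex is deleted, since $n\ge2$. Call a finite connected
set of vertices \textsl{full} if its complement has no finite component. Thus
$\{p\}$ is full.

If $S\subsetneq S'$ are full, then $S\cup\{v\}$ is full for some
$v\in S'\setminus S$. To see this, choose $v\in S'\setminus S$ adjacent to $S$
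so that the fewest vertices lie in finite components of the complement of
$S\cup\{v\}$. Suppose that $H$ is such a component. Then $H\subset S'$, and
some $v'\in H$ is adjacent to $S$, as $v$ alone does not disconnect the graph.
Every vertex outside $S\cup H$ is joined to infinity outside $S\cup H$. So $v'$
cuts off fewer vertices than $v$, a contradiction.

For $k\ge1/\lambda(p)$, let $S_k$ be the component of $p$ among the vertices
with $\lambda\ge1/k$. Adding the finite components of its complement gives a
full set $\hat S_k$. For smaller $k$ put $\hat S_k=\emptyset$. These sets
increase and exhaust the graph. By the preceding paragraph we can enumerate the
vertices, starting with $p$, so that all initial segments are full and the
$\hat S_k$ are among them. Then every vertex other than $p$ has an earlier and
a later neighbour. Let $f$ decrease strictly along this enumeration, with
values in $(1/(k+1),1/k]$ on $\hat S_k\setminus\hat S_{k-1}$, and extend it
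affinely to the simplices. It is generic. The links of the vertices are
connected, so no point other than $p$ is isolated in its level set.

From any vertex $v$ there is a path that leaves every compact subset of $U$ and
on which $\lambda\le\lambda(v)$: move towards a nearest point of $Z$ if
$\lambda(v)=\delta(v)$, and radially outwards otherwise. The vertices of the
simplices it meets form an infinite connected set on which
$\lambda\le\lambda(v)+\lambda(v)^2$. If $v\in\hat S_k$, this set meets $S_k$.
Hence $f(v)\le\lambda(v)+\lambda(v)^2$.

Now let $v\to x\in Z$ in a cone at $x$. Move from $v$ away from $x+T_x$ in the
normal direction for a small fixed distance, then to the normal line through
$x$, and then along a fixed path to the vertex $p$ of that component. By
Lemma~\ref{nearest}, $\lambda\ge(1-o(1))\delta(v)$ along this path. Hence
$v\in S_k$ for some $k$ with $1/k=(1-o(1))\delta(v)$, and
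$f(v)\ge(1-o(1))\delta(v)$.

These two estimates give (\ref{asymp}). By Lemma~\ref{rectify} we can replace
$f$ by a positive differentiable submersion on the complement of the vertices
$p$, still satisfying (\ref{asymp}). The rays form a locally finite family in
$\RR^n$. Pushing them to infinity inside $U$, and composing, removes the
vertices $p$ and changes nothing near $Z$.
\ep

Let $m\ge2$ from now on. We first construct a map that is correct at the points
of $Z$.

\begin{lemma}\label{model}
There is a continuous map $g:\RR^n\to\RR^m$ with $\{g=0\}=Z$ that has a
surjective derivative, with kernel $T_x$, at every $x\in Z$. In the cones at
$x$ it is smooth and $g'(y)\to g'(x)$. Moreover, $Z$ does not disconnect any
connected open set.
\end{lemma}

\bp
Choose the nearest point map $z$ to be Borel. Let $\tilde\delta$ be a smooth
function on $U$, comparable to $\delta$, with $\tilde\delta\le\delta/2$ and
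bounded gradient \cite[Chapter VI, \S2]{St}. Let $v(y)$ be the average of
$y'-z(y')$ over $y'\in B(y,\tilde\delta(y))$, taken with a rescaled fixed
smooth even kernel. Then $v$ is smooth on $U$ and $|v|\le2\delta$. This
averaging preserves affine maps, so by Lemma~\ref{nearest}
\[
v(y)=\pi_x(y-x)+o(|y-x|),\qquad v'(y)\to\pi_x\ \text{ in the cones at }x.
\]

Consider triples $(P,x_0,r)$, where $P:\RR^n\to\RR^m$ is linear with $PP^*$ the
identity, $x_0\in\RR^n$ and $r>0$. Define
\[
F=\{x\in Z:|x-x_0|\le r/100,\ |P(z-x)|\le|z-x|/10
\text{ for all }z\in Z\cap B(x,10r)\},
\]
\[
A=\{x_0+P^*w+s:|w|=r,\ s\in\ker P,\ |s|\le r\}.
\]
The set $F$ is closed, and $A\subset U$ if $F\ne\emptyset$. Keep only those
triples for which $F\neq\emptyset$ and $u|_A$ is homotopic to $P(\cdot-x_0)/r$.
Given $x\in Z$, take $\ker P$ close to $T_x$, then $r$ small, then $x_0$ close
to $x$. We get $x\in F$, and $u|_A$ has degree $\pm1$. By Hopf's theorem the
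triple is kept, possibly after composing $P$ with a reflection. So countably
many triples $(P_k,x_k,r_k)$ give sets $F_k$ covering $Z$. Each $F_k$ lies in a
$d$-dimensional Lipschitz graph. Thus $Z$ is a closed set of zero
$(n-1)$-dimensional measure, which proves the last assertion.

Fix one triple. For $y\in U\cap B(x_0,r)$ with $Pv(y)\ne0$, let $e(y)$ be the
point where the half-line from $y$ in the direction
$\theta=P^*Pv(y)/|Pv(y)|$ meets $A$. Let $\Omega$ be the open set of those $y$
for which $[y,e(y)]\subset U$. On $\Omega$ we have homotopies
\begin{equation}\label{homotopy}
u\simeq u\circ e\simeq P(e-x_0)/r\simeq Pv/|Pv|,
\end{equation}
the last because these two unit vectors have positive inner product.

We claim that $y\in\Omega$ in the cones at any $x\in F$. The angle between
$T_x$ and $\ker P$ is at most $\arcsin(1/10)$, so $P$ is injective on
$T_x^\perp$. Put $\xi=\pi_x(y-x)$. In a cone, $|\xi|$ is comparable to $|y-x|$
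and $v(y)=\xi+o(|\xi|)$. Hence $Pv(y)\ne0$ and $\langle\xi,\theta\rangle>0$,
which gives $|\pi_x(y+t\theta-x)|\ge|\xi|$ for $t\ge0$. For $t\le2|y-x|$ this
shows that $y+t\theta\notin Z$, once $y$ is close to $x$. For $t\ge2|y-x|$ we
have $|P(y+t\theta-x)|\ge|y+t\theta-x|/3$, so the rest of the segment misses
$Z$ by the definition of $F$. This proves the claim.

Let $\Omega_k$ belong to the $k$-th triple, and put
\[
\Omega_k'=\bigl\{y\in\Omega_k:\delta(y)<1/k,\
\delta(y)<\dist(y,F_l)^2\text{ for all }l<k\bigr\},
\]
\[
E_k=\{y\in U:B(y,\delta(y)/2)\subset\Omega_k'\}.
\]
The set $E_k$ is closed in $U$. If $k$ is the least index with $x\in F_k$, then
$y\in E_k$ in the cones at $x$.

Start with $g_0=\delta u$. Inductively, let $g_{k-1}$ satisfy
$0<|g_{k-1}|\le2\delta$ and have direction homotopic to $u$. By
(\ref{homotopy}) it is homotopic on $\Omega_k'$ to $P_kv$, through maps with
the same bounds. Stop this homotopy at a continuously varying time, equal to
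$1$ on $E_k$ and supported in $\Omega_k'$. We get a map $g_k$ with the same two
properties, equal to $P_kv$ on $E_k$ and to $g_{k-1}$ off $\Omega_k'$.

The sequence is locally eventually constant on $U$. Let $g$ be its limit,
extended by $0$ on $Z$. If $k$ is the least index with $x\in F_k$, then
$\delta(y)<|y-x|^2$ on every later $\Omega_l'$. Hence $g=P_kv$ in the cones at
$x$. Together with $|g|\le2\delta$, this gives $g'(x)=P_k\pi_x$ and the
remaining assertions.
\ep

Let $\mathcal G$ be the set of points of $U$ near which $g$ is a smooth
submersion. Outside $\mathcal G$ we shall use shells. Call $R>0$
\textsl{admissible} for $y\in U$ if there is $b\le R$ with the following
properties. For all small $a>0$, the component $V_a$ of
$B(y,R)\cap\{a<\|g\|<b\}$ containing $y$ forms a block in $U$ with the shell
$\{a<\|w\|<b\}$, and $\bigcup_aV_a$ contains cores arbitrarily close to $Z$.
Let $R(y)\ge\delta(y)$ be the infimum of the admissible numbers, with
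$\inf\emptyset=\infty$.

\begin{lemma}\label{shell}
If $x\in Z$, then $R(y)=o(|y-x|)$ as $y\to x$ in $U\setminus\mathcal G$.
\end{lemma}

\bp
Put $r=|y-x|$ and $L=g'(x)$. Since $y\in\mathcal G$ in the cones at $x$, our
points satisfy $\delta(y)=o(r)$. So there is $\eta=\eta(r)>0$, tending to $0$,
with
\[
|g(y+\xi)-L\xi|\le\eta r\qquad(\xi\in T_x^\perp,\ |\xi|\le r).
\]
Put $R=\eta^{1/2}r$, $R'=\eta^{3/4}r$ and $b=cR$, with a small constant
$c=c(x)\le1$. In the plane $y+T_x^\perp$, let $D'\subset D$ be the closed discs
about $y$ of radii $R'$ and $R$. For small $r$ we have $\|g\|<b$ on $D'$,
$\|g\|>b$ on $\partial D$, and $g\ne0$ on $D\setminus\inte D'$. Moreover,
$g/|g|$ has degree $\pm1$ on $\partial D'$. So the component $C_0$ of
$D\cap\{\|g\|<b\}$ containing $D'$ is mapped properly, with degree $\pm1$, onto
the cube $\{\|w\|<b\}$.

Let $C\supset C_0$ be the component of $B(y,R)\cap\{\|g\|<b\}$ containing $y$.
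As $C\setminus Z$ is connected, each of its compact subsets lies in $V_a$ for
small $a$. The set $C_0\setminus\inte D'$ is connected, and $\|g\|$ has a
positive lower bound on it, so it too lies in $V_a$ for small $a$. Therefore
$g(\cl V_a)$ contains $\{\|w\|=b\}$.

There is a point $x'\in C_0\cap Z$. By Lemma~\ref{model}, $g$ is $C^1$ near
$x'$ in the plane $x'+T_{x'}^\perp$, with invertible derivative. So it maps a
small neighbourhood of $x'$ in this plane, contained in $C$, diffeomorphically
onto a closed cube about $0$. For small $a$, the part of this neighbourhood
where $\|g\|>a$ is connected and lies in $V_a$. Thus $g(\cl V_a)$ contains
$\{\|w\|=a\}$, and small spheres about $x'$ in the plane are cores. Hence $R$
is admissible.
\ep

\begin{statement}
If $m\ge2$, then $Z$ is the zero set of a differentiable submersion.
\end{statement}

\bp
To each $y\in U$ assign a neighbourhood $V\subset B(y,R)$, relatively compact
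in $U$, with $R\le1$, and a set $B\supset g(V)$ with $0\notin\cl B$, as
follows.
\begin{enumerate}[(1)]
\item If $y\in\mathcal G$, take a block with $B$ a cube and
$\diam B\le R\le\delta(y)^2$. A small product neighbourhood will do.
\item If $y\notin\mathcal G$ and $R(y)<1$, take a block with $B$ a shell, given
by an admissible $R<\min(1,2R(y))$.
\item Otherwise take a small ball $V$ and a cube $B$. This need not be a block.
\end{enumerate}
Select centres $y_i$, forming a closed discrete subset of $U$, whose
neighbourhoods $V_i$ cover $U$. By Lemma~\ref{shell} the centres of kind (3) do
not accumulate in $\RR^n$, and
\begin{equation}\label{small}
R_i+\diam B_i=o(|y_i-x|)\quad\text{as }y_i\to x\in Z.
\end{equation}
Since $R_i\le1$, the cover is locally finite in $U$. Decreasing the inner radii
of the shells one after another, we make their cores disjoint. This only
enlarges $V_i$ within $B(y_i,R_i)$, so local finiteness and (\ref{small})
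persist.

In each $V_k$ of kind (3) choose a point, distinct for distinct $k$, off the
cores and off all boundaries $\partial V_i$. Since $n\ge3$ and $Z$ disconnects
no connected open set, there is a ray in $U$ through all these points. Let
$\Phi$ push it to infinity inside $U$. Choose disjoint closed balls
$O_k\subset V_k$ about the points, missing the cores, the boundaries
$\partial V_i$ and the image of $\Phi$.

Take a cube $B_k'\supset\cl B_k$ with $0\notin B_k'$. Form the connected sum of
$U$ with $B_k'\times\RR^d$, by removing $\inte O_k$ and a small ball in
$B_k\times(-1,1)^d$ and inserting a neck. Extend $g$ by the projection on the
new part, and with values in $B_k$ on the neck. Do this for every $k$, and call
the resulting manifold $M$.

Remove the closed balls $O_k$ from all the sets $V_i$. Then add to $V_k$ the
closed neck and what remains of $B_k\times(-1,1)^d$. Now every $(V_i,B_i)$ is a
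block. The rest of each new part is covered by a locally finite family of small
product blocks, away from the neck, with cubes in $B_k'$.
Statement~\ref{blocks} gives a differentiable submersion $f$ on $M$ that omits
$0$. Restrict it to $U\setminus\bigcup O_k$, and extend it by $0$ on $Z$.

Let $y\to x\in Z$, $y\in U$. There are $i,j$ with $y\in V_i$,
$V_i\cap V_j\ne\emptyset$ and $f(y)\in B_j$, so
\[
|f(y)-g(y)|\le\diam B_i+\diam B_j.
\]
Any fixed block and its finitely many neighbours stay away from $x$. Hence $i$
and $j$ are eventually of kind (1) or (2), and the bounded centres $y_i,y_j$
can accumulate only on $Z$. By (\ref{small}), $R_i,R_j\to0$, so $y_i,y_j\to x$.
Both centres are within $2R_i+R_j$ of $y$, and (\ref{small}) now gives
$|f(y)-g(y)|=o(|y-x|)$. Thus $f'(x)=g'(x)$ is surjective, and $f\circ\Phi$ is a
differentiable submersion on $\RR^n$ with zero set $Z$.
\ep

This completes the proof of Theorem~\ref{main}.

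\medskip

\noindent\textbf{Remark }
The theorem yields the examples announced in the Introduction. In $\RR^3$, take
the plane $x_3=0$ together with the cylinders of radius $k^{-3}/10$ about the
lines $\{x_2=1/k,\ x_3=1/k^2\}$, $k\ge1$. Let $u=-1$ below the plane and inside
the cylinders, and $u=1$ elsewhere. The conditions hold with $m=1$. So this
set, which is not locally connected along a whole line, is a level set of a
differentiable function with non-vanishing gradient.

For $m=2$, take the $x_1$-axis together with circles of radius $k^{-3}/10$
centred at $(1/k,1/k^2,0)$. Let $u$ be the product of the angular map about the
axis and of circle-valued maps, each of degree one on the meridian of one
circle and equal to $1$ outside a small ball containing that circle. Thus even
a one-dimensional level set may have infinitely many components in a bounded
region. Finally, for a smooth knot a Seifert surface provides the map $u$.

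\medskip

Our construction gives no bound on the derivative, which leaves the following
open.

\begin{problem}
Which sets are level sets of Lipschitz differentiable submersions
$\RR^n\to\RR^m$?
\end{problem}

\end{document}
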